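\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Consistent discretisation of straight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that digital segments in any dimension $d\ge2$ must deviate from straight lines by a logarithm of their length as soon as they satisfy the subsegment property. Monotonicity, prolongation and the structure of the grid play no role. In particular, the bound holds for shortest paths under arbitrary edge weights. More generally, if two points at distance $r$ may be joined by $O(\kappa(r))$ different segments, we show that the optimal error at length $n$ is of order $1+\sum_{2^k\le n}\kappa(2^k)^{-1/(2d-2)}$.
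\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A system of digital segments assigns to any two points $p,q\in\Z^d$ a set $\gamma(p,q)\subset\Z^d$ which is meant to replace the Euclidean segment $[p,q]$. Its error $H(n)$ is the largest distance from a point of $\gamma(p,q)$ to $[p,q]$, over all pairs with $|p-q|\le n$. Rounding $[p,q]$ to the grid gives a bounded error. However, two rounded segments may meet and separate many times, which makes them unsuitable for defining notions such as convexity. This led Luby \cite{Luby} and Chun, Korman, N\"ollenburg and Tokuyama \cite{CKNT} to ask for the following axioms.
\begin{itemize}
\item[(S1)] The set $\gamma(p,q)$ is the vertex set of a grid path from $p$ to $q$.
\item[(S2)] \emph{Symmetry.} One has $\gamma(p,q)=\gamma(q,p)$.
\item[(S3)] \emph{Subsegment property.} If $r\in\gamma(p,q)$, then $\gamma(p,r)\subset\gamma(p,q)$.
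\item[(S4)] \emph{Prolongation.} There is $r\notin\gamma(p,q)$ with $\gamma(p,q)\subset\gamma(p,r)$.
\item[(S5)] \emph{Monotonicity.} A coordinate shared by $p$ and $q$ is constant on $\gamma(p,q)$.
\end{itemize}
In the plane, the optimal error under all five axioms is of order $\log n$. The upper bound is due to Luby \cite{Luby} and to Christ, P\'alv\"olgyi and Stojakovi\'c \cite{CPS}. The lower bound is due to H\aa stad (see \cite{Luby}) and to the authors of \cite{CKNT}. It relies on Schmidt's theorem on irregularities of distribution \cite{Schmidt}, and it makes essential use of (S4), of (S5) and of planarity.

This leaves open whether the logarithm can be avoided by giving up one of these three features. In the present article we show that it cannot: the axioms (S1)--(S3) already force
\begin{equation}\label{e:log}
H(n)\gtrsim\log n
\end{equation}
in every dimension $d\ge2$. We also determine by how much the subsegment property has to be relaxed to do better. If we allow up to $O(\kappa(r))$ segments between two points at distance $r$, then the optimal error is of order $1+S(n)$, where
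\begin{equation}\label{e:S}
S(n)=\sum_{k\ge0\,:\,2^k\le n}\kappa(2^k)^{-\frac1{2d-2}}\;.
\end{equation}

\subsection{Discussion}

Earlier lower bounds only use the \emph{rays} $\gamma(0,q)$ leaving one fixed point. For rays, the planar argument is known to break down in each of the three directions mentioned above.
\begin{itemize}
\item Without (S5), rays with bounded error exist in every dimension \cite{CKNT}.
\item Without (S4), planar rays with bounded error were constructed by Chiu, Korman, Suderland and Tokuyama \cite{CKST}. The optimal constant was found by Gibson-Lopez and Zamarripa \cite{GZ}.
\item For $d\ge3$, the restriction of a system to a coordinate plane need not satisfy (S4). This was pointed out in \cite{CKST}, where the lower bound $(\log n)^{1/(d-1)}$ was proved and the possibility of an error $o(\log n)$ was raised.
\end{itemize}
The bound \eqref{e:log} shows that none of these routes is available for segments. For systems satisfying all five axioms it improves the exponent $1/(d-1)$ to $1$, and it continues to hold when (S4) and (S5) are both removed. By the first two items, no argument based on rays alone can give this.

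A second source of systems with the subsegment property is given by shortest paths. Hedlund \cite{Hedlund} showed that the minimising geodesics of a periodic Riemannian metric on the plane stay within bounded distance of straight lines. Burago and Ivanov \cite{BI} constructed a graph of bounded geometry whose \emph{distances} are Euclidean up to an additive constant. Our result shows that for \emph{geodesics} no such approximation exists: whatever the edge weights, most pairs of points are joined by a geodesic which deviates by order $\log n$. For independent weights, polynomial lower bounds are known under suitable assumptions \cite{LNP,DEP}. Ours requires no randomness at all, and in this generality it is attained in the plane.

Let us also say what is not proved here. We do not construct a system satisfying all of (S1)--(S5) with sublinear error for $d\ge3$, which is the problem studied in \cite{CK}. The systems of Section~\ref{s:upper} are symmetric and monotone, but they need not satisfy (S4), and for $\kappa\equiv1$ they have boundedly many segments per pair instead of exactly one. We also prove nothing new about rays.

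\subsection{Strategy}

We make no attempt to describe what a digital segment looks like. The only discrete input is a count: up to a factor $\kappa$, the number of segments crossing a window is at most the volume of the set of straight lines crossing it.

For a window $J$ and a line $\ell$, let $f_J(\ell)$ be the distance from $\ell$ to the closest digital segment crossing $J$. By the subsegment property, $f_J$ dominates the corresponding functions for the first and for the last eighth of $J$. As in Schmidt's proof \cite{Schmidt}, the aim is to show that an averaged quantity gains a definite amount at every scale.

Suppose that there is almost no gain, so that the three functions nearly agree. Rotating $\ell$ about the left end of $J$ hardly changes the function attached to the first eighth, and the same is true at the right end. Since two such rotations make up a translation, all three functions are then nearly invariant under small translations. This forces the closest segment to be \emph{centred} on $\ell$ at both ends of $J$, since otherwise a translation would bring $\ell$ closer to it. But a given segment can only be centred on a tiny set of lines, which contradicts the count. The argument needs both endpoints to be free, which explains why it does not apply to rays.

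For the upper bound, we round a line successively on all dyadic grids, from the coarsest to the finest, with a precision that depends on the scale. The errors add up to \eqref{e:S}, while each rounding step discards the information that shorter segments are not allowed to remember.

\subsection{Structure of the article}

Section~\ref{s:frame} introduces the class of systems that we consider. The lower bound is proved in Section~\ref{s:lower} and the matching upper bound in Section~\ref{s:upper}. Section~\ref{s:geo} contains the application to shortest paths.

\subsection{Notation}

We fix $d\ge2$ and set $m=d-1$ and $\theta=2m/(2m+1)$. Points of $\R^d$ are written as $x=(x_0,x_1,\dots,x_m)$. Distances are measured in the supremum norm $|\cdot|$. We also write $|J|$ for the length of an interval $J$ and $|\Sigma|$ for the Lebesgue measure of a set $\Sigma$. The letters $c,C$ denote positive constants which may change from line to line. They depend only on $d$ and on the parameter $\Lambda$ introduced below.

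\section{A framework for digital segments}\label{s:frame}

\textbf{Convention:} Throughout, $\Lambda\ge1$ is a constant and $V\subset\R^d$ is a set with at most $\Lambda$ points in every cube of side one. We also fix a non-decreasing function $\kappa\colon[0,\infty)\to[1,\infty)$ and define $S$ by \eqref{e:S}.

\begin{definition}\label{d:system}
A \emph{segment system with ambiguity $\kappa$} assigns to all $p,q\in V$ a possibly empty collection $\CP(p,q)$ of finite subsets of $V$ containing $p$ and $q$, such that the following hold.
\begin{itemize}
\item[1.] Every $\gamma\in\CP(p,q)$ contains a sequence of points leading from $p$ to $q$ with steps of length at most $\Lambda$.
\item[2.] If $r\in\gamma\in\CP(p,q)$, then $\gamma$ contains a member of $\CP(p,r)$ and a member of $\CP(r,q)$.
\item[3.] The collection $\CP(p,q)$ has at most $\kappa(|p-q|)$ members.
\end{itemize}
The system is \emph{complete} if no $\CP(p,q)$ is empty and every point of $\R^d$ is within distance $\Lambda$ of $V$.
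\end{definition}

For $\gamma\in\CP(p,q)$, we set $\err(\gamma)=\max_{x\in\gamma}\dist(x,[p,q])$. We write $H(n)$ for the supremum of $\err(\gamma)$ over all $\gamma\in\CP(p,q)$ with $|p-q|\le n$. The following three examples are the ones to keep in mind.

\begin{itemize}
\item[1.] \textbf{Consistent segments.} A system on $\Z^d$ satisfying (S1)--(S3) is a complete segment system with $\kappa\equiv1$. The same is true if the grid in (S1) is replaced by any graph on $\Z^d$ with edges of bounded length.
\item[2.] \textbf{Shortest paths.} After breaking ties suitably, the geodesics of a weighted graph form a segment system with $\kappa\equiv1$, see Section~\ref{s:geo}.
\item[3.] \textbf{Rounded lines.} The family of all subpaths of all rounded straight lines has bounded error, but its ambiguity grows polynomially.
\end{itemize}

\begin{remark}
The quantity $\err(\gamma)$ is at most the Hausdorff distance between $\gamma$ and $[p,q]$, so our lower bounds apply to the latter. Conversely, by the first item of Definition~\ref{d:system}, the Hausdorff distance is at most $C(1+\err(\gamma))$.
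\end{remark}

\begin{remark}
Since some of the collections $\CP(p,q)$ may be empty, the definition also covers systems given only on a finite box. The bound \eqref{e:main} below then applies to them directly.
\end{remark}

\section{The lower bound}\label{s:lower}

In this section we show that only a small proportion of all pairs of points can be joined with an error much smaller than $S(n)$. Given $n,h\ge1$, let $\Sigma_{n,h}$ be the set of all $(a,b)\in[0,n]^m\times[0,n]^m$ for which there are $p,q\in V$ and $\gamma\in\CP(p,q)$ with
\[
|p-(0,a)|\le\Lambda\;,\qquad|q-(n,b)|\le\Lambda\;,\qquad\err(\gamma)\le h\;.
\]

\begin{theorem}\label{t:lower}
Every segment system with ambiguity $\kappa$ satisfies
\begin{equation}\label{e:main}
|\Sigma_{n,h}|\le Cn^{2m}\Big(\frac h{S(n)}\Big)^{\theta}
\end{equation}
for all $n,h\ge1$. If the system is complete, then $1+H(n)\ge cS(n)$ for all $n\ge1$.
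\end{theorem}

For $\kappa\equiv1$ one has $S(n)\ge\log_2n$, so that this contains \eqref{e:log}.

The proof requires some notation. We fix $n$ and $h$ and set $D=2m(h+\Lambda)+1$. A \emph{line} is an affine map $\ell\colon\R\to\R^m$. We write $\P$ for the law of the line for which $(\ell(0),\ell(n))$ is uniformly distributed on $[0,n]^{2m}$, and $\E$ for the corresponding expectation. All lines in the support of $\P$ have slope at most one in each coordinate.

A \emph{window} is an interval $J=[s,t]\subset[0,n]$, and we set $\hat J=[s-\Lambda,t+\Lambda]$. A \emph{crossing} of $J$ is a set $\gamma\in\CP(p,q)$ with $|p_0-s|\le\Lambda$ and $|q_0-t|\le\Lambda$. For a finite set $\gamma$ containing a point $x$ with $x_0\in\hat J$, and for an arbitrary line $\ell$, define
\[
\|\gamma-\ell\|_J=\sum_{j=1}^m\max\big\{|x_j-\ell_j(x_0)|\,:\,x\in\gamma,\ x_0\in\hat J\big\}\;.
\]
The central object of the proof is the function
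\begin{equation}\label{e:f}
f_J(\ell)=D\wedge\inf\big\{\|\gamma-\ell\|_J\,:\,\gamma\text{ is a crossing of }J\big\}\;.
\end{equation}
If $f_J(\ell)<D$, then the infimum is attained. Indeed, the endpoints of a crossing with $\|\gamma-\ell\|_J<D$ lie in a bounded set, so there are only finitely many such crossings. It is immediate from the definition that, for any line $\varphi$,
\begin{equation}\label{e:lip}
|f_J(\ell+\varphi)-f_J(\ell)|\le\sum_{j=1}^m\sup_{\hat J}|\varphi_j|\;.
\end{equation}

Let now $|J|=8L$ with $L\ge\Lambda$. We denote the first and the last eighth of $J$ by
\[
J^-=[s,s+L]\;,\qquad J^+=[t-L,t]\;.
\]
A crossing $\gamma\in\CP(p,q)$ of $J$ contains a point $r$ with $|r_0-(s+L)|\le\Lambda$, by the first item of Definition~\ref{d:system}. By the second item, it therefore contains a crossing of $J^-$. In the same way it contains a crossing of $J^+$. Hence, for every line $\ell$,
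\begin{equation}\label{e:mono}
f_{J^\pm}(\ell)\le\|\gamma-\ell\|_{J^\pm}\le\|\gamma-\ell\|_J\;,\qquad\text{and so}\qquad f_{J^\pm}\le f_J\;.
\end{equation}
The following lemma, whose proof is postponed until after that of the theorem, states that the last inequality is strict on average.

\begin{lemma}\label{l:gain}
Let $\eps\in(0,1]$ and set $R=8\Lambda+D+32m/\eps$. If $J$ is a window with $|J|\ge R$ and $\P(f_J<D)\ge\eps$, then
\begin{equation}\label{e:gain}
\E f_J\ge\tfrac12\big(\E f_{J^-}+\E f_{J^+}\big)+c\,\eps^{1/\theta}\,\kappa(4|J|)^{-\frac1{2m}}\;.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Suppose that $(\ell(0),\ell(n))\in\Sigma_{n,h}$ and let $\gamma$ be as in the definition of that set. Then $\gamma$ is a crossing of $[0,n]$, and each $x\in\gamma$ is within distance $h+\Lambda$ of the graph of $\ell$. Since the slopes of $\ell$ are at most one, it follows that $|x_j-\ell_j(x_0)|\le2(h+\Lambda)$ for every $j$. Thus $f_{[0,n]}(\ell)<D$, and it suffices to show that
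\[
\eps:=\P(f_{[0,n]}<D)\le C(h/S)^\theta\;,\qquad S=S(n)\;.
\]
This is trivial if $h>S$, if $\eps<1/S$, or if $S$ is bounded by a constant. We exclude these cases, so that $R\le CS$ and $S$ is as large as we wish.

Starting from $[0,n]$, we repeatedly replace every window $J$ by $J^-$ and $J^+$. The $i$-th generation consists of $2^i$ windows of length $n8^{-i}$. Let $F_i\in[0,D]$ be the average of $\E f_J$ over these windows. As long as $n8^{-i}\ge R$, each of them satisfies $f_J\le f_{[0,n]}$ by \eqref{e:mono}, and therefore $\P(f_J<D)\ge\eps$. Lemma~\ref{l:gain} then bounds $F_i-F_{i+1}$ from below, and summing over $i$ gives
\begin{equation}\label{e:sum}
D\ge c\,\eps^{1/\theta}\sum_{i\ge0\,:\,n8^{-i}\ge R}\kappa(4n8^{-i})^{-\frac1{2m}}\;.
\end{equation}
For every $k$ with $32R\le2^k\le n$, there is $i\ge0$ with $4n8^{-i}\le2^k<32n8^{-i}$. This $i$ appears in the sum, and it is associated with at most three values of $k$. Since $\kappa$ is non-decreasing and the terms of \eqref{e:S} are at most one, the sum in \eqref{e:sum} is at least
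\[
\tfrac13\big(S-1-\log_2(32R)\big)\ge S/6\;.
\]
As $D\le Ch$, this proves \eqref{e:main}.

If the system is complete and $h=1+H(n+2\Lambda)$, then $\Sigma_{n,h}=[0,n]^{2m}$, so that $h\ge cS(n)$. The second claim follows, because $S(n+2\Lambda)\le S(n)+C$.
\end{proof}

We now turn to the lemma.

\begin{proof}[Proof of Lemma~\ref{l:gain}]
Write $J=[s,t]$ and $|J|=8L$, so that $L\ge\Lambda$ and
\begin{equation}\label{e:ends}
\hat J^-\subset[s-L,s+2L]\;,\qquad\hat J^+\subset[t-2L,t+L]\;.
\end{equation}
By \eqref{e:mono}, both terms of
\[
g=(f_J-f_{J^-})+(f_J-f_{J^+})
\]
are non-negative, and our task is to bound $\E g$ from below.

Let $\mu\in(0,1]$, to be chosen later, and let $e_1,\dots,e_m$ be the canonical basis of $\R^m$. For each of the $2m$ constant lines $\psi=\pm\mu e_j$, we write
\[
\psi=\psi^-+\psi^+\;,\qquad\psi^-(r)=\frac{r-s}{t-s}\,\psi\;,\qquad\psi^+(r)=\frac{t-r}{t-s}\,\psi\;.
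\]
By \eqref{e:lip} and \eqref{e:ends}, adding $\psi^-$ to a line changes $f_{J^-}$ by at most $\mu/4$, and adding $\psi^+$ changes $f_{J^+}$ by at most $\mu/4$. Let $G$ be the set of lines $\ell$ in the support of $\P$ such that $f_J(\ell)<D$ and such that $g\le\mu/8$ at $\ell$ and at all of the $4m$ lines $\ell+\psi^\pm$. We show in three steps that $G$ is small.

\medskip\noindent\textit{Step 1: translations.} For $\ell\in G$ and $\psi$ as above, we have
\begin{align*}
f_J(\ell)&\le f_{J^+}(\ell)+\tfrac\mu8\le f_{J^+}(\ell+\psi^+)+\tfrac{3\mu}8\le f_J(\ell+\psi^+)+\tfrac{3\mu}8\\
&\le f_{J^-}(\ell+\psi^+)+\tfrac\mu2\le f_{J^-}(\ell+\psi)+\tfrac{3\mu}4\;.
\end{align*}
The same chain with the two ends of $J$ exchanged shows that, for both signs,
\begin{equation}\label{e:flat}
f_{J^\pm}(\ell+\psi)>f_J(\ell)-\mu\;.
\end{equation}

\medskip\noindent\textit{Step 2: centring.} Given a crossing $\gamma$ of $J$ and a line $\ell$, let $M_j^\pm(\gamma,\ell)$ be the average of the largest and the smallest element of the non-empty set
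\[
U_j^\pm=\big\{x_j-\ell_j(x_0)\,:\,x\in\gamma,\ x_0\in\hat J^\pm\big\}\;.
\]
We say that $\gamma$ is \emph{centred} on $\ell$ if all of these $2m$ numbers lie in $(-\mu,\mu)$.

We claim that if $\ell\in G$ and $\|\gamma-\ell\|_J=f_J(\ell)$, then $\gamma$ is centred on $\ell$. Suppose for instance that $M_j^-(\gamma,\ell)\ge\mu$. The $j$-th term of $\|\gamma-\ell\|_{J^-}$ equals $\frac12\operatorname{diam}U_j^-+|M_j^-(\gamma,\ell)|$. Replacing $\ell$ by $\ell+\mu e_j$ decreases it by $\mu$ and leaves the other terms unchanged. By \eqref{e:mono},
\[
f_{J^-}(\ell+\mu e_j)\le\|\gamma-\ell\|_{J^-}-\mu\le f_J(\ell)-\mu\;,
\]
which contradicts \eqref{e:flat}. The remaining three choices of signs are treated identically.

Next, suppose that $\gamma$ is centred on two lines $\ell$ and $\tilde\ell$, and set $u=\ell_j-\tilde\ell_j$. The difference $M_j^\pm(\gamma,\tilde\ell)-M_j^\pm(\gamma,\ell)$ lies between the minimum and the maximum of $u$ on $\hat J^\pm$. Therefore $|u|\le2\mu$ at some point of $\hat J^-$ and at some point of $\hat J^+$. By \eqref{e:ends} these points are at least $4L$ apart, so the slope of $u$ is at most $\mu/L$, and $|u(s)|,|u(t)|\le4\mu$. In the coordinates $(\ell(s),\ell(t))\in\R^{2m}$, the lines on which $\gamma$ is centred thus form a set of volume at most $(8\mu)^{2m}$.

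\medskip\noindent\textit{Step 3: counting.} Under $\P$, the pairs $(\ell_j(s),\ell_j(t))$ are independent and uniformly distributed on a parallelogram $\Pi$ of area $n|J|$ and perimeter at most $6n$.

Let $\gamma\in\CP(p,q)$ be a crossing of $J$ with $\|\gamma-\ell\|_J<D$ for some $\ell$ in the support of $\P$. Then, for each $j$, the point $(p_j,q_j)$ is within distance $D+\Lambda$ of $(\ell_j(s),\ell_j(t))\in\Pi$. Since $D+\Lambda\le|J|\le n$, the $(D+\Lambda+1)$-neighbourhood of $\Pi$ has area at most $Cn|J|$. As $p_0$ and $q_0$ are confined to intervals of length $2\Lambda$, there are at most $C(n|J|)^m$ possible pairs $(p,q)$. Each of them satisfies $|p-q|\le4|J|$, so the number of such crossings is at most $C\kappa(4|J|)(n|J|)^m$.

By Step 2, every $\ell\in G$ has one of these crossings centred on it. Multiplying their number by $(8\mu)^{2m}$ and dividing by the volume $(n|J|)^m$ of $\Pi^m$, we obtain
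\begin{equation}\label{e:count}
\P(G)\le C_0\,\kappa(4|J|)\,\mu^{2m}
\end{equation}
for a constant $C_0\ge1$.

\medskip
To conclude, choose $\mu$ such that the right-hand side of \eqref{e:count} equals $\eps/2$, and note that $\mu\le1$. Adding $\psi^\pm$ to $\ell$ moves only $\ell_j(0)$ and $\ell_j(n)$, each by at most $\mu n/|J|$. It therefore changes the probability of any event by at most $2\mu/|J|$. Consequently,
\[
\eps\le\P(f_J<D)\le\frac\eps2+(4m+1)\,\P\big(g>\tfrac\mu8\big)+\frac{8m\mu}{|J|}\;.
\]
The last term is at most $\eps/4$, because $|J|\ge32m/\eps$. Hence $\P(g>\mu/8)\ge c\eps$ and
\[
\E g\ge c\,\eps\mu\ge c\,\eps^{1+\frac1{2m}}\,\kappa(4|J|)^{-\frac1{2m}}\;,
\]
which is \eqref{e:gain}.
\end{proof}

\section{Rounding across scales}\label{s:upper}

The goal of this section is to show that Theorem~\ref{t:lower} cannot be improved for any choice of $\kappa$. A grid path is called \emph{monotone} if each coordinate is monotone along it.

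\begin{theorem}\label{t:upper}
There is a family of monotone grid paths in $\Z^d$, closed under reversal and under taking subpaths, with the following properties. Any two points $p\ne q$ are joined by at least one and by at most $C\kappa(|p-q|)$ of its members, and each of these has error at most $C(1+S(|p-q|))$.
\end{theorem}

Such a family is a complete segment system with ambiguity $C\kappa$. Since multiplying $\kappa$ by a constant only changes $S$ by a constant factor, the two theorems combine as follows.

\begin{corollary}\label{c:sharp}
Among complete segment systems on $\Z^d$ with ambiguity $O(\kappa)$, the optimal error is of order $1+S(n)$. In particular, a bounded error can be achieved if and only if
\[
\sum_{k\ge0}\kappa(2^k)^{-\frac1{2d-2}}<\infty\;.
\]
\end{corollary}

\begin{remark}
For $\kappa(r)=(\log(3+r))^\alpha$, the optimal error is of order $(\log n)^{1-\alpha/(2d-2)}$ if $0\le\alpha<2d-2$. It is of order $\log\log n$ if $\alpha=2d-2$, and it is bounded if $\alpha>2d-2$.
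\end{remark}

We first treat a single transversal coordinate. Set $\delta_0=1$ and, for $k\ge1$, let $\delta_k$ be the smallest integer power of two with $\delta_k\ge\kappa(2^k)^{-1/(2m)}$. The sequence $(\delta_k)$ is non-increasing, and
\begin{equation}\label{e:delta}
\delta_k^{-2m}\le\kappa(2^k)\;,\qquad\sum_{i\le k}\delta_i\le1+2S(2^k)\;.
\end{equation}
An \emph{interval of level $k$} is an interval of the form $[i2^k,(i+1)2^k]$ with $i\in\Z$.

\begin{definition}
Let $\ell\colon\R\to\R$ be affine and let $N\ge1$ be an integer. The \emph{cascade} of $\ell$ of height $N$ is the sequence of functions $L_N=\ell,L_{N-1},\dots,L_0$, where $L_k$ is affine on every interval of level $k$ and
\[
L_k(r)=\delta_k\big\lfloor L_{k+1}(r)/\delta_k\big\rfloor\;,\qquad r\in2^k\Z\;.
\]
\end{definition}

The difference $L_{k+1}-L_k$ takes values in $[0,\delta_k]$ and is affine on intervals of level $k$. Moreover, rounding is monotone and commutes with the addition of integers. This yields the following properties.
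\begin{itemize}
\item[(a)] One has $|L_j-L_k|\le\sum_{j\le i<k}\delta_i$ for $j\le k$.
\item[(b)] The function $L_k-\ell$ is Lipschitz continuous with constant $2\delta_k2^{-k}$.
\item[(c)] The function $L_0$ is monotone and maps $\Z$ into $\Z$.
\item[(d)] On an interval of level $j$, the function $L_0$ is determined by the values of $L_j$ at the two endpoints. If a second cascade satisfies $L_j\le L'_j+i$ on that interval for some $i\in\Z$, then $L_0\le L_0'+i$ on it as well.
\end{itemize}

Given integers $s<t$, we always define $k$ by $2^k\le t-s<2^{k+1}$. We write $W$ for the smallest union of intervals of level $k$ containing $[s,t]$, which consists of at most three of them. By (b), every cascade of height $N>k$ satisfies
\begin{equation}\label{e:lambda}
|L_k-\lambda|\le6\delta_k\quad\text{on }W\;,\qquad\text{where }\lambda=\ell+L_k(s)-\ell(s)\;.
\end{equation}
The total rounding error $L_0-L_k$ can be of order $k$. The next lemma shows that it nevertheless varies very slowly with the line.

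\begin{lemma}\label{l:stable}
Consider two cascades of heights larger than $k$. Let $\lambda,\lambda'$ be affine functions with $|L_k-\lambda|\le6$ and $|L'_k-\lambda'|\le6$ on $W$, and set $x=\max_{r\in\{s,t\}}|\lambda(r)-\lambda'(r)|$. Then
\[
\big|(L_0-L_0')(r)-(\lambda-\lambda')(r)\big|\le C\log(2+x)\;,\qquad r\in\{s,t\}\;.
\]
\end{lemma}

\begin{proof}
Let $j=\max\{0,k-\lceil\log_2(2+x)\rceil\}$. By (a), the function $L_j-L_j'$ differs from $\lambda-\lambda'$ by at most $12+2(k-j)\le C\log(2+x)$ on $W$. If $j=0$, this is the claim. Otherwise, let $I\subset W$ be an interval of level $j$ containing $r$. On $I$, the function $\lambda-\lambda'$ varies by at most $2x2^{j-k}\le2$. Hence $L_j-L_j'$ is within $C\log(2+x)$ of the constant $(\lambda-\lambda')(r)$ on all of $I$. It remains to apply (d) in both directions.
\end{proof}

\begin{lemma}\label{l:hit}
There is a constant $C_1$ such that, for all integers $s<t$ and all $a,b\in\R$, some cascade of height $k+1$ satisfies $|L_0(s)-a|\le C_1$ and $|L_0(t)-b|\le C_1$.
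\end{lemma}

\begin{proof}
For cascades of height $k+1$ one has $|L_k-\ell|\le1$, so Lemma~\ref{l:stable} applies with $\lambda=\ell$. Start from any $\ell$ and let $x$ be the larger of the two errors. Add to $\ell$ the affine function whose values at $s$ and $t$ are $a-L_0(s)$ and $b-L_0(t)$. By Lemma~\ref{l:stable}, both errors of the new cascade are at most $C\log(2+x)$. This is at most $x/2$ whenever $x$ exceeds a suitable constant $C_1$, so finitely many such corrections suffice.
\end{proof}

Set $C_2=2C_1+1$ and $C_3=2C_2+5$. We call a function $y\colon[s,t]\cap\Z\to\Z$ a \emph{profile} if there are a cascade of height $N$ with $2^N>t-s$ and integers $\alpha\le\beta$ such that, on $[s,t]\cap\Z$,
\begin{equation}\label{e:profile}
y=(L_0\vee\alpha)\wedge\beta\;,\qquad|y-L_0|\le C_2\;,
\end{equation}
and if moreover consecutive values of $y$ differ by at most $C_3$. Profiles are monotone by (c), and the restriction of a profile to a subinterval is again a profile.

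\begin{lemma}\label{l:profile}
Let $s<t$ and $a,b$ be integers.
\begin{itemize}
\item[1.] If $|b-a|\le t-s$, there is a profile with $y(s)=a$ and $y(t)=b$.
\item[2.] There are at most $C\delta_k^{-2}$ profiles with $y(s)=a$ and $y(t)=b$.
\item[3.] Every profile on $[s,t]$ is within distance $C(1+S(t-s))$ of an affine function.
\end{itemize}
\end{lemma}

\begin{proof}
For the first claim, assume that $a\le b$, the other case being symmetric. Lemma~\ref{l:hit}, applied to $a-C_1-1$ and $b+C_1+1$, gives a cascade with
\[
a-C_2\le L_0(s)<a\le b<L_0(t)\le b+C_2\;.
\]
By (c), the function $L_0$ is non-decreasing, so that $y=(L_0\vee a)\wedge b$ satisfies \eqref{e:profile} and has the required end values. By (b), the slope of $\ell$ is at most $2C_2+3$. Using (b) once more, the increments of $L_0$, and hence those of $y$, are at most $C_3$.

For the second claim, consider two profiles with these end values and define $\lambda,\lambda'$ as in \eqref{e:lambda}. We have $|L_0-L_0'|\le2C_2$ at $s$ and at $t$. Lemma~\ref{l:stable} then gives $x\le2C_2+C\log(2+x)$, so that $x\le C$. The possible values of $(\lambda(s),\lambda(t))$ can therefore be covered by $C\delta_k^{-2}$ squares of side $\delta_k$.

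Within one such square, $\lambda$ is determined on $W$ up to an error $C\delta_k$. The values of $L_k$ at the at most four points of $W\cap2^k\Z$ belong to $\delta_k\Z$, so \eqref{e:lambda} leaves only boundedly many choices for them. By (d), these values determine $L_0$ on $W$. They also determine $y$: since $y$ is monotone, \eqref{e:profile} remains true with $\alpha=a\wedge b$ and $\beta=a\vee b$.

The third claim follows from \eqref{e:profile}, (a), \eqref{e:lambda} and \eqref{e:delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Choose a coordinate $i\in\{0,\dots,m\}$, integers $s<t$, and a profile $y_j$ on $[s,t]$ for each $j\ne i$. To these data we associate the following grid path. It starts at the point with $x_i=s$ and $x_j=y_j(s)$. For $r=s,\dots,t-1$, it first moves the coordinates $j\ne i$ from $y_j(r)$ to $y_j(r+1)$, one after the other in increasing order of $j$, and it then increases $x_i$ by one. This path is monotone. Our family consists of all subpaths of such paths and of their reversals.

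To join $p$ and $q$, take $i$ such that $|q_i-p_i|=|p-q|$ and apply the first part of Lemma~\ref{l:profile} to each of the other coordinates.

Consider now any member of the family joining $p$ and $q$. There are $2d$ choices for the coordinate $i$ and the orientation, and we may assume that $p_i\le q_i$. The path makes at most $mC_3$ steps within each hyperplane $\{x_i=r\}$. If $q_i-p_i\le1$, its length is therefore bounded and there is nothing to prove. Otherwise, it consists of two end pieces of bounded length and of the path associated with the restrictions of the profiles to $[p_i+1,q_i]$.

There are boundedly many choices for the two end pieces, and they determine the end values of the restricted profiles. By the second part of Lemma~\ref{l:profile} and \eqref{e:delta}, the number of paths is thus at most $C\delta_k^{-2m}\le C\kappa(|p-q|)$, where $2^k\le q_i-p_i-1<2^{k+1}$.

Finally, by the third part of Lemma~\ref{l:profile}, there are affine functions $\lambda_j$ such that $|x_j-\lambda_j(x_i)|\le C(1+S(|p-q|))$ for all vertices $x$ of the restricted path. The chord between its endpoints obeys the same bound, and these endpoints are within bounded distance of $p$ and $q$. The bound on the error follows.
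\end{proof}

\section{Shortest paths}\label{s:geo}

We finally apply Theorem~\ref{t:lower} to weighted graphs. Consider a connected graph on $V$ whose edges join points at distance at most $\Lambda$. We call an assignment of positive weights to its edges \emph{proper} if all balls of the resulting path metric are finite. This is the case, for example, if the weights are bounded away from zero. Any two points are then joined by at least one and at most finitely many geodesics. We write $\Delta(p,q)$ for the largest error of a geodesic between $p$ and $q$.

\begin{corollary}\label{c:geo}
Assume that every point of $\R^d$ is within distance $\Lambda$ of $V$. Then, for all proper weights and all $n\ge2$,
\[
1+\sup_{|p-q|\le n}\Delta(p,q)\ge c\log n\;.
\]
If $V=\Z^d$, $n\ge2$ is an integer and $h\ge1$, then the proportion of pairs $a,b\in\{0,\dots,n-1\}^m$ with $\Delta((0,a),(n,b))\le h$ is at most $C(h/\log n)^\theta$.
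\end{corollary}

\begin{proof}
Enumerate the edges and give the $i$-th one the auxiliary cost $2^{-i}$. Different paths from $p$ to $q$ have different costs, so there is a unique cheapest geodesic between these points. Its subpaths are again cheapest geodesics. Indeed, substituting a cheaper geodesic for a subpath would produce a walk of minimal weight and smaller cost, and such a walk is self-avoiding because the weights are positive.

The cheapest geodesics thus form a complete segment system with $\kappa\equiv1$, and the first claim follows from Theorem~\ref{t:lower}. For the second one, note that each of the pairs in question contributes the unit cube $(a,b)+[0,1)^{2m}$ to $\Sigma_{n,h}$.
\end{proof}

\begin{remark}
Consider first-passage percolation on $\Z^d$ with stationary and almost surely proper weights. Taking expectations in Corollary~\ref{c:geo} shows that the average over $y\in\Z^m$ with $|y|\le n/2$ of the probability that $\Delta(0,(n,y))\le h$ is at most $C(h/\log n)^\theta$. No moment or mixing assumption is needed, and the constant does not depend on the law of the weights.
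\end{remark}

The logarithm is optimal in the plane, even for stationary weights. To see this, we realise the van der Corput type systems of \cite{Luby,CPS} as geodesics.

\begin{proposition}
There are stationary random weights on the nearest-neighbour edges of $\Z^2$, with values in $[8,12]$, such that almost surely $\Delta(p,q)\le C\log(2+|p-q|)$ for all $p,q\in\Z^2$.
\end{proposition}

\begin{proof}
Let $\omega$ be a uniformly distributed $2$-adic integer. For $s\in\Z$, write $s+\omega=\sum_{i\ge0}b_i2^i$ with $b_i\in\{0,1\}$ and set $\xi(s)=\sum_{i\ge0}b_i2^{-i-1}$. The sequence $\xi$ is stationary, and its values are almost surely distinct irrational numbers. Any $2^i$ consecutive values contain exactly one point in each dyadic subinterval of $[0,1]$ of length $2^{-i}$. Splitting into dyadic blocks, we see that for any $\tau\in[0,1]$, the number of values exceeding $\tau$ among $n$ consecutive ones differs from $(1-\tau)n$ by at most $1+\log_2n$.

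Let $\tilde\xi$ be an independent copy of $\xi$. We give the edges from $(x,y)$ to $(x+1,y)$ and from $(x,y)$ to $(x,y+1)$ the respective weights
\[
10+\xi(x+y)+\tilde\xi(x-y)\;,\qquad10-\xi(x+y)-\tilde\xi(x-y-1)\;.
\]
The reflection $y\mapsto-y$ exchanges the roles of $\xi$ and $\tilde\xi$. It therefore suffices to consider $p=(x,y)$ and $q=(x',y')$ with $x\le x'$ and $y\le y'$. Choose a rational $\tau\in(0,1)$ such that exactly $y'-y$ of the numbers $\xi(s)$ with $x+y\le s<x'+y'$ exceed $\tau$. Define the potential
\[
\Phi(x,y)=A(x+y)+B(x-y)\;,
\]
where $A(s+1)-A(s)=10-|\xi(s)-\tau|$ and $B(s+1)-B(s)=\tilde\xi(s)+\tau$.

Subtracting the increment of $\Phi$ from the weight of every step does not change the geodesics. For a step leaving the line $\{x+y=s\}$, the reduced weight is $2(\xi(s)-\tau)_+$ if it goes right and $2(\tau-\xi(s))_+$ if it goes up. The reduced weights of the two orientations of an edge add up to twice its weight, so steps going left or down have strictly positive reduced weight.

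The unique geodesic from $p$ to $q$ is therefore the monotone path which goes up precisely when $\xi(s)>\tau$. By the estimate in the first paragraph, it stays within distance $C\log(2+|p-q|)$ of $[p,q]$.
\end{proof}

\appendix
\section{Index of symbols}

The table lists the main symbols and the place where they are introduced.

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Reference\\
\midrule
$\CP(p,q)$ & Digital segments from $p$ to $q$ & Definition~\ref{d:system}\\
$\kappa$ & Bound on the number of segments per pair & Definition~\ref{d:system}\\
$\err(\gamma)$, $H(n)$ & Error of a segment and of a system & Section~\ref{s:frame}\\
$S(n)$ & Order of the optimal error & \eqref{e:S}\\
$J^\pm$ & First and last eighth of the window $J$ & Section~\ref{s:lower}\\
$f_J(\ell)$ & Distance from $\ell$ to the crossings of $J$ & \eqref{e:f}\\
$\delta_k$, $L_k$ & Precision and rounded line at scale $2^k$ & Section~\ref{s:upper}\\
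$\Delta(p,q)$ & Largest error of a geodesic & Section~\ref{s:geo}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
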